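# Bulk–surface spectral homogenization with random indefinite mass: from the quadratic pencil to the Anderson Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an eigenvalue problem with sign-changing bulk and surface densities in a perforated domain of dimension two or three. The diffusion matrix and the densities are bounded, measurable and random. They are independent from cell to cell and arbitrarily correlated inside a cell. For every effective mass $m=m_\varepsilon\to0$ we find the leading term of both spectral branches, with exact constants. In the plane, the periodic scale $\varepsilon^{-1}$ at zero mass is replaced by $\varepsilon^{-1}|\log\varepsilon|^{-1/2}$. For larger masses, rare fluctuations contribute through the sharp Gagliardo–Nirenberg constant. When $m$ is of order $\varepsilon|\log\varepsilon|$ in dimension two, or $\varepsilon^{1/2}$ in dimension three, the recentered fast branch converges in law to the spectrum of the continuum Anderson Hamiltonian. This follows from a joint stochastic homogenization and renormalization theorem, proved by a random ground-state factorization.

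## 1. Introduction

### 1.1. Motivation and problem setting

The stability threshold of a medium containing both sources and sinks is an eigenvalue with a sign-changing weight. Douanla [Do] studied periodic perforated media in which this weight is shared between the solid and the pore walls. If its mean $m$ vanishes, both spectral branches have size $\varepsilon^{-1}$ and are described by a quadratic pencil. Otherwise one branch stays bounded and the other has size $\varepsilon^{-2}$.

The active sites of a catalyst, like the favorable patches of a habitat, are seldom arranged periodically. We determine what replaces this picture when they are random. We let $m$ depend on $\varepsilon$ in order to follow the transitions between regimes.

Let $N\in\{2,3\}$, let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain, and let $Y=(0,1)^N$. The hole $T\Subset Y$ is a Lipschitz domain, possibly empty, and $Y^*=Y\setminus\overline T$ is connected. Put
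$$\Gamma=\partial T,\qquad \vartheta=|Y^*|,\qquad \mathcal W=\mathbb R^N\setminus(\mathbb Z^N+\overline T),\qquad \Omega_\varepsilon=\Omega\cap\varepsilon\mathcal W .$$
As in [Do], $\Gamma_\varepsilon$ consists of the hole boundaries of the closed cells contained in $\Omega$, and $D_\varepsilon=\partial\Omega_\varepsilon\setminus\Gamma_\varepsilon$. Writing $g^\varepsilon=g(\cdot/\varepsilon)$, we consider
$$
\begin{cases}
-\operatorname{div}(A^\varepsilon\nabla u)=\lambda\,(q^\varepsilon+m/\vartheta)\,u&\text{in }\Omega_\varepsilon,\\
A^\varepsilon\nabla u\cdot n=\varepsilon\lambda\rho^\varepsilon u&\text{on }\Gamma_\varepsilon,\\
u=0&\text{on }D_\varepsilon,
\end{cases}\tag{$\mathscr P_\varepsilon$}
$$
under the following hypotheses.

**(H1) Independent cells.** The restrictions $\omega_z$ of $(A,q,\rho)(z+\cdot)$ to the reference cell, $z\in\mathbb Z^N$, are independent and identically distributed.

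**(H2) Bounds.** The data are real and jointly measurable, $A$ is symmetric, and $C_0^{-1}\le A\le C_0$ and $|q|,|\rho|\le C_0$ for a deterministic $C_0$.

**(H3) Centering.** The cell masses $\zeta_z=\int_{z+Y^*}q\,dy+\int_{z+\Gamma}\rho\,dS$ have mean zero and variance $\sigma^2>0$.

Thus $m$ is the effective mass. The energy space $V_\varepsilon(\Omega)$ consists of the restrictions to $\Omega_\varepsilon$ of those functions in $H^1_0(\Omega)$ that vanish in the holes of the cells not contained in $\Omega$. We list the eigenvalues as
$$\cdots\le\lambda^-_{\varepsilon,2}\le\lambda^-_{\varepsilon,1}<0<\lambda^+_{\varepsilon,1}\le\lambda^+_{\varepsilon,2}\le\cdots,$$
and set $\lambda^\pm_{\varepsilon,k}=\pm\infty$ if a branch has fewer than $k$ elements.

### 1.2. Literature review

The periodic problem was analyzed for bulk weights in [NPP], for surface weights in [CNP], and for their combination in [Do]. Weakly convergent indefinite weights are considered in [FPS]. Eigenvalue fluctuations for random diffusion matrices and a positive weight are studied in [Du].

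Our problem is tied to operators with a large centered random potential. For constant coefficients and weak coupling, such a potential homogenizes to a constant [Ba, GB]. At stronger coupling one meets the Anderson Hamiltonian with white noise potential, constructed by paracontrolled calculus or regularity structures in [AC, La, MZ]. Convergence of planar lattice models is proved in [MP]. Variational formulas for the lowest eigenvalues in large boxes appear in [MW] for Poisson potentials and in [CZ, HsL] for white noise. Our constant $\gamma$ is that of the last two papers.

Homogenization has been combined with renormalization for periodic, sufficiently regular coefficients [CFX, CX, HS]. Random coefficients are singled out in [CFX] as a substantially harder problem. Coefficients correlated with the noise are treated in [CS], without a homogenization limit. Theorem 1.3 below allows random measurable coefficients correlated with a non-Gaussian potential. It includes dimension three and requires only one deterministic counterterm.

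We use two known ideas. One is factorization by a positive solution, as in [NPP, Do], which is related to the exponential transform of [HL]. The other is to control fluctuations by a spectral gap inequality and expectations by stationarity, as in [GO, LOTT]. We apply the second idea to the exact ground state, with no expansion in powers of the noise.

### 1.3. Main results

A random field $X$ is *stationary* if $X(y+z,\omega)=X(y,(\omega_{z+j})_j)$ for all $z\in\mathbb Z^N$. Let $\mathcal D$ be the space of smooth stationary fields that are bounded, together with their derivatives, and depend in $Y$ on finitely many $\omega_z$. The homogenized matrix is given by
$$\bar Ap\cdot p=\inf_{X\in\mathcal D}\mathbb E\int_{Y^*}A(p+\nabla X)\cdot(p+\nabla X).$$
Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\operatorname{div}(\bar A\nabla)$ in $\Omega$. Define
$$
\nu^2=\begin{cases}\dfrac{\sigma^2}{2\pi\sqrt{\det\bar A}},&N=2,\\[3mm]
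\displaystyle\sup_{X\in\mathcal D}\mathbb E\Big[2\int_{Y^*}qX+2\int_\Gamma\rho X\,dS-\int_{Y^*}A\nabla X\cdot\nabla X\Big],&N=3,\end{cases}
$$
$$
\gamma=\sup\Big\{\sigma\sqrt{2N}\,\|u\|_{L^4}^2-\int\bar A\nabla u\cdot\nabla u:\ u\in C_c^\infty(\mathbb R^N),\ \|u\|_{L^2}=1\Big\}.
$$
Both constants are finite and positive. For $N=2$, Gaussian trial functions give $\gamma\ge\nu^2$. Set
$$
h_\varepsilon(\lambda)=\begin{cases}\varepsilon^2\lambda^2\big(\nu^2|\log\varepsilon|+(\gamma-\nu^2)\log_+(\varepsilon|\lambda|)\big),&N=2,\\
\nu^2\varepsilon^2\lambda^2+\gamma\,\varepsilon^6|\log\varepsilon|^2\lambda^4,&N=3.\end{cases}
$$
Since $h_\varepsilon(\lambda)/\lambda^2$ is nondecreasing in $|\lambda|$, the equation
$$h_\varepsilon(\lambda)+m\lambda=\mu_k\tag{1.1}$$
has exactly one positive root $\hat\lambda^+_{\varepsilon,k}$ and one negative root $\hat\lambda^-_{\varepsilon,k}$.

**Theorem 1.1.** *Assume (H1)–(H3) and $m=m_\varepsilon\to0$. For every $k$,*
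$$\lambda^\pm_{\varepsilon,k}\big/\hat\lambda^\pm_{\varepsilon,k}\longrightarrow1\quad\text{in probability}.$$
*For the positive branch, the conclusion also holds for every bounded $m_\varepsilon\ge0$.*

Solving (1.1) gives, in particular, the following regimes.

| $N$ | effective mass | leading term |
|---|---|---|
| 2 | $m=0$ | $\lambda_{\varepsilon,k}^\pm\sim\pm\sqrt{\mu_k}\,/\,(\nu\varepsilon\lvert\log\varepsilon\rvert^{1/2})$ |
| 2 | $m=\varepsilon^a$, $0<a<1$ | $\lambda_{\varepsilon,k}^-\sim-m\,/\,\big((a\nu^2+(1-a)\gamma)\,\varepsilon^2\lvert\log\varepsilon\rvert\big)$ |
| 3 | $m=0$ | $\lambda_{\varepsilon,k}^\pm\sim\pm\sqrt{\mu_k}\,/\,(\nu\varepsilon)$ |
| 3 | $\varepsilon\ll m\ll\lvert\log\varepsilon\rvert^{-1}$ | $\lambda_{\varepsilon,k}^-\sim-m\,/\,(\nu^2\varepsilon^2)$ |
| 3 | $\lvert\log\varepsilon\rvert^{-1}\ll m\ll1$ | $\lambda_{\varepsilon,k}^-\sim-(m/\gamma)^{1/3}\,\varepsilon^{-2}\lvert\log\varepsilon\rvert^{-2/3}$ |

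For fixed $m>0$ with $\mathbb P(\zeta_0<-m)>0$, the negative branch has size $\varepsilon^{-2}|\log\varepsilon|^{-2/N}$ (Corollary 3.3). Negative masses are covered by changing the signs of $q,\rho,m,\lambda$.

We next describe the fine structure of the fast branch. Let $\xi$ be white noise and let $S_\delta$ be mollification at scale $\delta$. The *Anderson Hamiltonian* $\mathcal H(b)$ is the limit, as $\delta\to0$, of the Dirichlet operators
$$-\operatorname{div}(\bar A\nabla)-b\sigma S_\delta\xi+c_\delta\quad\text{in }\Omega,\tag{1.2}$$
for suitable constants $c_\delta$. Resolvents converge in norm and eigenvalues converge, both in probability [MZ]; a linear change of variables reduces $\bar A$ to the identity. The operator is defined up to a deterministic additive constant. Denote its eigenvalues by $\Lambda_k(b)$. Put
$$K_\varepsilon=\nu^2|\log\varepsilon|\ \ (N=2),\qquad K_\varepsilon=\nu^2/\varepsilon\ \ (N=3),\qquad \nu_\varepsilon^2=\varepsilon^NK_\varepsilon .$$

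**Theorem 1.2.** *Assume (H1)–(H3), $m/\nu_\varepsilon\to+\infty$ and $\varepsilon^{N/2}m/\nu_\varepsilon^2\to b\in[0,\infty)$. There are deterministic numbers $\lambda^\star_\varepsilon\sim-m/\nu_\varepsilon^2$ such that*
$$\big(m\,(\lambda^\star_\varepsilon-\lambda^-_{\varepsilon,k})\big)_{k\ge1}\longrightarrow\big(\Lambda_k(b)\big)_{k\ge1}\quad\text{in law in }\mathbb R^{\mathbb N}.$$

For $b=0$ one can take $\Lambda_k=\mu_k$. For $b>0$ the limit is not deterministic, because a Cameron–Martin shift of $\xi$ that is constant near $\overline\Omega$ translates the spectrum. Randomness therefore enters the limit at $m\asymp\varepsilon|\log\varepsilon|$ for $N=2$ and at $m\asymp\varepsilon^{1/2}$ for $N=3$.

Theorem 1.2 rests on an operator limit. Write
$$\xi_\varepsilon(f)=\varepsilon^{-N/2}\Big(\int_{\varepsilon\mathcal W}q^\varepsilon f\,dx+\varepsilon\int_{\varepsilon\partial\mathcal W}\rho^\varepsilon f\,dS\Big),\qquad\langle f\rangle=\frac1\vartheta\int_{\varepsilon\mathcal W}f\,dx .$$
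Let $\mathcal H_\varepsilon(\beta)$ be the operator defined by the form $\int_{\Omega_\varepsilon}A^\varepsilon\nabla u\cdot\nabla u-\beta\xi_\varepsilon(u^2)$ on $V_\varepsilon(\Omega)$, relative to the scalar product $\langle uv\rangle$. Let $\Pi:L^2(\Omega_\varepsilon)\to L^2(\Omega)$ replace a function, extended by zero, by its mean over the solid part of each cell. For operators on $\Omega$ itself we take $\Pi=I$. To an operator $\mathcal H$ with eigenvalues $E_1\le E_2\le\cdots$ we attach
$$\mathcal S(\mathcal H)=\big((E_k)_{k\ge1},\ \Pi(\mathcal H-E_1+1)^{-1}\Pi^*\big)\in\mathbb R^{\mathbb N}\times\mathcal K,$$
where $\mathcal K$ is the space of compact operators on $L^2(\Omega)$ with the operator norm.

**Theorem 1.3.** *Assume (H1)–(H3) and $\beta_\varepsilon\to b\in\mathbb R$. There are deterministic constants $c_\varepsilon$ such that $\mathcal S(\mathcal H_\varepsilon(\beta_\varepsilon)+c_\varepsilon)$ converges in law to $\mathcal S(\mathcal H(b))$.*

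The limit retains only $\bar A$ and $\sigma$ from the microstructure.

### 1.4. Ideas of the proofs and organization

Two effects lower the spectrum of $\mathcal H_\varepsilon(\beta)$. The short wavelengths of $\xi_\varepsilon$ act as a constant potential, while the long wavelengths create rare wells. We show that the first description holds with such high probability that it remains valid inside the deepest well. The two contributions therefore add, and their sum is $h_\varepsilon$.

Theorem 1.3 requires an absolute error $o(1)$ on a diverging quantity. We factor out the ground state $e^W$ generated by the short wavelengths on a torus. The response of $W$ to resampling a cell solves a divergence-form equation that contains no divergent constant, and it is small as long as $W$ is bounded. Stationarity controls the mean of $W$. A continuity argument in $\beta$ closes the estimate.

Section 2 contains the common tools. Section 3 proves Theorem 1.1, and Section 4 proves Theorems 1.3 and 1.2.

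## 2. Homogenization and common analytical tools

We set $A=0$ in the holes and write $a(u,v)=\int A^\varepsilon\nabla u\cdot\nabla v$ and $a(u)=a(u,u)$. The operator $P$ is the usual cellwise extension into the holes. It preserves constants and is uniformly bounded for the $L^1$ and $L^2$ norms of gradients. On $V_\varepsilon(O)$ we fill the Dirichlet holes by zero, so that $P$ takes values in $H_0^1(O)$.

The kernel of $S_\ell$ is smooth, nonnegative, compactly supported, and a function of $\bar A^{-1}x\cdot x$. Finally,
$$\bar\xi_\varepsilon=\varepsilon^{-N/2}\sum_z\zeta_z\mathbf 1_{\varepsilon(z+Y)} .$$

### 2.1. Reduction to a self-adjoint family

Let $E_k^\varepsilon(\beta)$ be the eigenvalues of $\mathcal H_\varepsilon(\beta)$. The mass form of $(\mathscr P_\varepsilon)$ is $b_\varepsilon(u)=\varepsilon^{N/2}\xi_\varepsilon(u^2)+m\langle u^2\rangle$. Hence the $k$-th eigenvalue of the form $a-\lambda b_\varepsilon$ is
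$$f_k(\lambda)=E_k^\varepsilon(\varepsilon^{N/2}\lambda)-m\lambda .$$
The negative index of this form counts the eigenvalues of $(\mathscr P_\varepsilon)$ strictly between $0$ and $\lambda$, and its nullity is the multiplicity of $\lambda$. Therefore
$$\operatorname{sign}f_k(\lambda)=\operatorname{sign}\big(|\lambda^\pm_{\varepsilon,k}|-|\lambda|\big)\qquad\text{for }\pm\lambda>0.\tag{2.1}$$

### 2.2. Local correctors

For a stationary field $g$, put $\mathsf M(g)=\mathbb E\int_Yg$. Call $g$ *local* if $g|_Y$ depends on finitely many $\omega_z$ and $\|g\|_{L^1(Y)}$ is bounded by a deterministic constant. Let $\mathcal J$ be the space of fields $c+\operatorname{div}\psi$, where $c\in\mathbb R^N$ and $\psi$ is skew-symmetric with entries in $\mathcal D$. By the Weyl decomposition [JKO, Ch. 7], $\nabla\mathcal D$ and $\mathcal J$ are orthogonal, and their sum is dense in the stationary square-integrable vector fields.

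**Lemma 2.1.** *Every stationary square-integrable field $F$ that is divergence-free inside the holes is a mean-square limit of fields $A\nabla X+J$ with $X\in\mathcal D$ and $J\in\mathcal J$.*

*Proof.* A field $F'$ orthogonal to all such fields lies in the closure of $\nabla\mathcal D$, and so $\mathsf M(AF'\cdot F')=0$. It is thus a gradient vanishing in the connected set $\mathcal W$. In each hole it is the gradient of an $H_0^1$ function, whence $\mathsf M(F\cdot F')=0$. ∎

Taking $F=Ae_i$, we obtain for each $\tau>0$ fields $\chi_i$ and skew-symmetric $\psi_i$, with entries in $\mathcal D$, such that
$$A(e_i+\nabla\chi_i)=\bar Ae_i+\operatorname{div}\psi_i+R_i,\qquad\mathsf M(|R_i|^2)\le\tau^2.\tag{2.2}$$
The constant is identified by pairing with the exact correctors. Pairing with $e_k+\nabla P\chi_k$ gives
$$\mathsf M\big(A(e_i+\nabla\chi_i)\cdot(e_k+\nabla\chi_k)\big)=\bar A_{ik}+O(\tau).\tag{2.3}$$

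We use only countably many values of $\tau$, and hence countably many local fields. A sequence of realizations $\omega_\varepsilon$ is *typical* if $g(\cdot/\varepsilon,\omega_\varepsilon)\to\mathsf M(g)$ in distributions for each of these fields. Almost every constant sequence is typical, by the ergodic theorem.

The oscillating test function proof of homogenization [JKO] needs only (2.2), (2.3) and these weak limits, with $\tau\to0$ taken after $\varepsilon\to0$. It yields the following standard statement.

**Lemma 2.2.** *Let $\omega_\varepsilon$ be typical, let $O$ be a bounded Lipschitz domain, and let $w_\varepsilon\to w>0$ in $C(\overline O)$.*

1. *If $U_\varepsilon\rightharpoonup U$ in $H^1(O)$ and $\operatorname{div}(w_\varepsilon A^\varepsilon\nabla U_\varepsilon)$ is bounded in $L^2(O)$, then $w_\varepsilon A^\varepsilon\nabla U_\varepsilon\rightharpoonup w\bar A\nabla U$.*
2. *The forms $\int w_\varepsilon A^\varepsilon\nabla u\cdot\nabla u$ on $V_\varepsilon(O)$ $\Gamma$-converge to $\int w\bar A\nabla u\cdot\nabla u$, with respect to weak convergence of $Pu$ in $H_0^1(O)$.*

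As usual, $\Gamma$-convergence and uniform coercivity imply convergence of eigenvalues and of solutions of source problems. Zero-order terms converging weakly in $L^2$ may be added, since $H_0^1(O)$ embeds compactly in $L^4(O)$.

### 2.3. A uniform Hölder estimate

For $1/\varepsilon\in\mathbb N$, let $\mathbb T=\mathbb R^N/\mathbb Z^N$ and $\mathbb T_\varepsilon=\mathbb T\cap\varepsilon\mathcal W$. Balls $B_r$, $r\le1$, are taken relative to $\mathbb T_\varepsilon$. Let $[\cdot]_s$ denote the Hölder seminorm, and set
$$\|g\|_s^2=\sup_{B_r}r^{2-N-2s}\int_{B_r}|g|^2,\qquad|f|_s=\sup_{B_r}r^{2-N-s}\int_{B_r}|f| .$$
Since $N\le3$, we have $|f|_s\le C\|f\|_{L^2}$ for $s\le1/2$.

Uniformly in $\varepsilon$, one has $|B_r|\asymp r^N$, and the Sobolev–Poincaré inequality holds between $B_r$ and $B_{Cr}$. This follows from Lipschitz charts for $r\ll\varepsilon$, and from $P$ otherwise. Consequently $[U]_s\le C\|\nabla U\|_s$. Moser's iteration also gives uniform Harnack and Hölder estimates up to the holes, for divergence-form equations with natural boundary conditions and bounded lower-order coefficients [GT, Ch. 8; SC].

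**Lemma 2.3.** *There is $s_0\in(0,1/2]$ with the following property. Suppose that $|W|\le3$, $0<s\le s_0$, and*
$$\int e^{2W}A^\varepsilon\nabla U\cdot\nabla\psi=\int g\cdot\nabla\psi+\int f\psi$$
*for all bounded $\psi\in H^1(\mathbb T_\varepsilon)$. Then $\|\nabla U\|_s\le C_s(\|g\|_s+|f|_s)$. The same holds for $\bar A$ on $\mathbb T$.*

*Proof.* Let $\psi_{B_R}$ be the mean of $\psi$ on $B_R$. Telescoping over balls of radii $r_j=2^{-j}R$ gives, for almost every $x\in B_R$,
$$|\psi(x)-\psi_{B_R}|\le C\sum_{j\ge0}r_j^{1-N/2}\|\nabla\psi\|_{L^2(B_{Cr_j}(x))}.$$
By Cauchy–Schwarz and Fubini,
$$\int_{B_R}|f||\psi-\psi_{B_R}|\le C|f|_sR^{N/2-1+s}\|\nabla\psi\|_{L^2}.$$
This gives the global energy estimate. For small $R$, it also bounds the right side of the equation by $C(\|g\|_s+|f|_s)R^{N/2-1+s}\|\nabla\psi\|_{L^2}$ whenever $\psi$ vanishes outside $B_R$.

Compare $U$ with the solution of the homogeneous equation in $B_R$ that equals $U$ outside $B_R$. If $s_1$ is the De Giorgi exponent, then for $r<R$,
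$$\int_{B_r}|\nabla U|^2\le C\Big(\frac rR\Big)^{N-2+2s_1}\int_{B_R}|\nabla U|^2+C(\|g\|_s+|f|_s)^2R^{N-2+2s}.$$
Campanato's iteration completes the proof for any $s_0<s_1$. ∎

### 2.4. Concentration inequalities

Let $\omega^z$ be obtained from $\omega$ by resampling $\omega_z$ independently. Put $F^z=F(\omega^z)$, $D_zF=F^z-F$ and $|DF|^2=\sum_z|D_zF|^2$. We use the following known inequalities.

- **(C1)** If $|D_zF|\le c_z$ for deterministic $c_z$, then $\mathbb P(|F-\mathbb EF|>y)\le2\exp(-2y^2/\sum c_z^2)$ [BLM].
- **(C2)** If $F$ is a convex function of $(\zeta_z)$ with Euclidean Lipschitz constant $\kappa$, then $\mathbb P(|F-\mathbb EF|>y)\le Ce^{-cy^2/\kappa^2}$ [BLM].
- **(C3)** Let $Z$ be a countable supremum of linear forms in $(\zeta_z)$, each with variance at most $v$ and with terms bounded by $\kappa$. Then $\mathbb P(Z>\mathbb EZ+y)\le\exp\big(-y^2/(2v+4\kappa\mathbb EZ+3\kappa y)\big)$ [KR].
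- **(C4)** If $Z$ is a single such form, with variance $v$, then $\log\mathbb P(Z>y)\sim-y^2/(2v)$ as $y^2/v\to\infty$ and $\kappa y/v\to0$ [LT, Lemmas 1.6 and 8.1].
- **(C5)** $\mathbb E|F-\mathbb EF|^p\le C_p\mathbb E|DF|^p$ for $p\ge2$ [BBLM].

## 3. Leading-order asymptotics of the two branches

### 3.1. The contribution of short wavelengths

**Lemma 3.1.** *Along a sequence $\varepsilon\to0$, let $\beta\ge0$ and $\mathsf n\to\infty$ satisfy*
$$\beta^2K_\varepsilon\to B^2,\qquad\beta^2\mathsf n\le C,\qquad\varepsilon^N\mathsf n\to0.\tag{3.1}$$
*Let $\ell\to0$ slowly enough, and put $\xi^\sharp=\xi_\varepsilon-S_\ell\bar\xi_\varepsilon$. There are events $\mathcal A_\varepsilon$ with $\mathbb P(\mathcal A_\varepsilon^c)\le e^{-(N+1)\mathsf n}$ and the following property. For every choice of $\omega_\varepsilon\in\mathcal A_\varepsilon$ and every bounded Lipschitz domain $O$, the forms*
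$$Q_\varepsilon(u)=a(u)-\beta\xi^\sharp\big((Pu)^2\big),\qquad u\in V_\varepsilon(O),$$
*satisfy $Q_\varepsilon(u)\ge\frac12a(u)-C_O\langle u^2\rangle$ for small $\varepsilon$, and $\Gamma$-converge to $\int\bar A\nabla u\cdot\nabla u-B^2\int u^2$.*

*Proof.* **Step 1: divergence form.** The Poincaré representation formula in a cube has a kernel of size $|y-y'|^{1-N}$. Integrating it against the measure $\xi_1=q\,dy+\rho\,dS$ gives a local field $F^c$, uniformly bounded in $L^4(Y)$, with $\xi_1-\bar\xi_1=-\operatorname{div}F^c$.

Let $G$ be the fundamental solution of $-\operatorname{div}(\bar A\nabla)$. By the mean value property, $G-S_\ell G$ is supported in $\{|x|\le C\ell\}$. Put
$$X_0=\beta(G-S_\ell G)*\bar\xi_\varepsilon,\qquad\mathbf p=\nabla X_0,\qquad\mathbf p_L=\beta\nabla(S_{L\varepsilon}G-S_\ell G)*\bar\xi_\varepsilon ,$$
where $L\in\mathbb N$. Then
$$\beta\xi^\sharp=-\operatorname{div}\big(\beta\varepsilon^{1-N/2}(F^c)^\varepsilon+\bar A\mathbf p\big).\tag{3.2}$$
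Independence gives, uniformly in $x$, the bound $\mathbb E|\mathbf p|^4\le C\beta^4K_\varepsilon^2\le C$. For $N=3$ it gives $\mathbb E|\mathbf p_L|^2\le C\beta^2/(L\varepsilon)\le C/L$. For $N=2$ it gives $\mathbb EX_0^2\to0$ and
$$\mathbb E\,\bar A\mathbf p\cdot\mathbf p=\beta^2\Big(\sigma^2\int_{\varepsilon<|x|<\ell}\bar A\nabla G\cdot\nabla G+O(1)\Big)=\beta^2\big(\nu^2\log(\ell/\varepsilon)+O(1)\big)\longrightarrow B^2 .$$

**Step 2: the events.** The $L^2(O)$ and $L^4(O)$ norms of $\bar A^{1/2}\mathbf p$, $\mathbf p_L$ and $X_0$ are convex functions of $(\zeta_z)$. By Young's convolution inequality, their Lipschitz constants are at most $C_O\beta\ell^{1/4}=o(\mathsf n^{-1/2})$. By (C2), a deviation of fixed size from the root mean square has probability $o(e^{-R\mathsf n})$ for every $R$. By (C1) and $\varepsilon^N\mathsf n\to0$, the same is true for the deviation of $\int g^\varepsilon\varphi$ from its mean, if $g$ is local and $\varphi$ is a test function.

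A diagonal argument now produces events $\mathcal A_\varepsilon$ such that every sequence $\omega_\varepsilon\in\mathcal A_\varepsilon$ has these properties:

- it is typical, and $\mathbf p$ is bounded in $L^4_{\rm loc}$;
- for $N=3$, $\limsup\|\mathbf p_L\|_{L^2(O)}\le C_OL^{-1/2}$;
- for $N=2$, $X_0\to0$ in $L^2_{\rm loc}$ and $\bar A\mathbf p\cdot\mathbf p\to B^2$ in distributions.

Fix such a sequence. By (3.2),
$$|\beta\xi^\sharp(u^2)|\le C_O\|u\|_{L^4}\|\nabla u\|_{L^2},\qquad u\in H_0^1(O).\tag{3.3}$$
The coercivity assertion follows by interpolation.

**Step 3: a corrector.** For each $\tau>0$ we construct $X_\varepsilon\rightharpoonup0$ in $H^1_{\rm loc}$ such that
$$\beta\xi^\sharp=-\operatorname{div}(A^\varepsilon\nabla X_\varepsilon+R_\varepsilon),\qquad\limsup\|R_\varepsilon\|_{L^2(O)}\le C_O\tau.\tag{3.4}$$
In addition, $A^\varepsilon\nabla X_\varepsilon$ will converge weakly to a constant vector $\mathbf c$ with $|\mathbf c|\le C$, and every weak limit of $A^\varepsilon\nabla X_\varepsilon\cdot\nabla X_\varepsilon$ will have density $B^2+O(\tau)$.

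Let $N=3$. The local fields $F_L=F^c+\bar A\nabla(G-S_LG)*\bar\xi_1$ converge in mean square to a field $F$ with $-\operatorname{div}F=\xi_1$. By stationarity, $\nu$ is the norm of the functional
$$X\mapsto\mathsf M(F\cdot\nabla X)=\mathsf M(F\cdot\nabla PX)$$
for the seminorm $\mathsf M(A\nabla X\cdot\nabla X)^{1/2}$. In particular, $\nu$ is finite.

By Lemma 2.1, choose $L\ge\tau^{-2}$, $X$ and $J$ such that $F_L$ and $A\nabla X+J$ are both within $\tau$ of $F$ in mean square. Then $\mathsf M(A\nabla X\cdot\nabla X)=\nu^2+O(\tau)$. Since
$$\beta\xi^\sharp=-\operatorname{div}(\beta\varepsilon^{-1/2}F_L^\varepsilon+\bar A\mathbf p_L),\qquad\beta\varepsilon^{-1/2}\to B/\nu,$$
typicality shows that $X_\varepsilon=\beta\varepsilon^{1/2}X^\varepsilon$ has the required properties.

Let $N=2$. Then $\beta\to0$, and $\varepsilon\|\nabla\mathbf p\|_{L^2(O)}\le C_O\beta$ by constant-coefficient regularity. For each bounded local field $g$ under consideration,
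$$(g^\varepsilon-\mathsf M g)\mathbf p_i\to0,\qquad(g^\varepsilon-\mathsf Mg)\mathbf p_i\mathbf p_k\to0\quad\text{in distributions}.\tag{3.5}$$
Indeed, replacing $g$ by $S_Lg$ causes an error $O(L\beta)$. The remaining term is controlled by the $L^4$ bound on $\mathbf p$ and by $\mathsf M(|S_Lg-\mathsf Mg|^2)$, which tends to zero as $L\to\infty$.

Set $X_\varepsilon=X_0+\varepsilon\sum_i\chi_i^\varepsilon\mathbf p_i$. By (2.2),
$$A^\varepsilon\nabla X_\varepsilon=\bar A\mathbf p+\sum_i\operatorname{div}(\varepsilon\psi_i^\varepsilon\mathbf p_i)+\sum_iR_i^\varepsilon\mathbf p_i+o(1)\quad\text{in }L^2_{\rm loc}.$$
The second term is divergence-free. Formula (3.5) with $g=|R_i|^2$ then gives (3.4). Together with (2.3), it also gives the assertions on the energy and the flux, with $\mathbf c=0$.

**Step 4: completing the square.** Let $u_\varepsilon\rightharpoonup u$ in $H_0^1(O)$, and let $\varphi\in C_c^\infty(O)$ be close to $u$ in $H^1$. Write
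$$u_\varepsilon^2=(u_\varepsilon-\varphi)^2+2\varphi u_\varepsilon-\varphi^2 .$$
The first term is controlled by (3.3). We have $\beta\xi^\sharp(\varphi^2)\to0$ by (3.4), since $\tau$ is arbitrary. For the middle term we use (3.4) and
$$a(X_\varepsilon,\varphi u_\varepsilon)-a(\varphi X_\varepsilon,u_\varepsilon)\longrightarrow\int u\,\mathbf c\cdot\nabla\varphi=\int(u-\varphi)\,\mathbf c\cdot\nabla\varphi .$$
This yields
$$a(u_\varepsilon)-\beta\xi^\sharp(u_\varepsilon^2)=a(u_\varepsilon-\varphi X_\varepsilon)-B^2\int\varphi^2+O(\|u-\varphi\|_{H^1})+O_\varphi(\tau)+o(1).$$
Lemma 2.2 gives the lower bound on letting $\tau\to0$ and then $\varphi\to u$. For the upper bound at $u=\varphi$, add $\varphi X_\varepsilon$ to a recovery sequence for $a$ and let $\tau\to0$ diagonally. General $u$ follow by density. ∎

### 3.2. The contribution of rare wells

**Proposition 3.2.** *Let $\lambda=\lambda_\varepsilon$ be deterministic, with $\varepsilon^2|\lambda|\,|\log\varepsilon|^{2/N}\to0$. For every $k$,*
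$$\frac{E_k^\varepsilon(\varepsilon^{N/2}\lambda)-\mu_k+h_\varepsilon(\lambda)}{1+h_\varepsilon(\lambda)}\longrightarrow0\quad\text{in probability}.$$

*Proof.* Changing the signs of $q$ and $\rho$ if necessary, assume $\beta=\varepsilon^{N/2}\lambda\ge0$. We may pass to subsequences. If $h=h_\varepsilon(\lambda)$ has a finite limit, put $r=1$. If $h\to\infty$, put $r=h^{-1/2}$. A dilation by $1/r$ about a point of $\varepsilon\mathbb Z^N$ multiplies eigenvalues by $r^2$ and replaces the parameters by
$$\varepsilon'=\varepsilon/r,\qquad\beta'=\beta r^{2-N/2}.$$

Let $\mathsf n=|\log\varepsilon|$. The bound $r^2h\le C$ gives $\beta'^2\mathsf n\le C$, and the hypothesis on $\lambda$ gives $\varepsilon'^N\mathsf n\to0$. Along a subsequence,
$$\beta'^2K_{\varepsilon'}\to B^2,\qquad\beta'^2\log(1/r)\to\mathsf s^2,\qquad r^2h\to B^2+\gamma\,\mathsf s^{4/(4-N)}.\tag{3.6}$$
The last relation is immediate if $r=1$. Suppose $r\to0$. For $N=2$ it follows from $\log(1/r)=\log_+\beta+O(\log\mathsf n)$. For $N=3$ we have $r^2h=\beta'^2K_{\varepsilon'}+\gamma\beta'^4\mathsf n^2$. If the last term tends to zero, then $\mathsf s=0$. If it stays away from zero, then $\beta^2\ge c/(\varepsilon\mathsf n^2)$, so $\varepsilon\le r\le C\varepsilon\mathsf n$ and $\log(1/r)\sim\mathsf n$. This proves (3.6).

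Fix a bounded Lipschitz domain $O$ and a deterministic family of at most $Cr^{-N}$ lattice centers $x$. In the dilated variables around $x$, the form is
$$Q_{\varepsilon'}(u)-\int V_x(Pu)^2,\qquad V_x=\beta'S_\ell\bar\xi_{\varepsilon'},$$
computed for the shifted medium. Since $r^{-N}\le e^{N\mathsf n}$, with probability tending to one all these shifted media belong to $\mathcal A_{\varepsilon'}$.

Apply (C3) to $Z=\|S_\ell\bar\xi_{\varepsilon'}\|_{L^2(O)}$. Here $v=\sigma^2$, $\kappa\le C(\varepsilon'/\ell)^{N/2}$ and $\mathbb EZ\le C_O\ell^{-N/2}$. Take
$$y=(1+\tau)\sigma\sqrt{2N\log(1/r)}+\tau\sqrt{\mathsf n}$$
with $\tau>0$ arbitrary. If $\ell\to0$ slowly enough, a union bound gives
$$\max_x\|V_x\|_{L^2(O)}\le\sigma\sqrt{2N}\,\mathsf s+o(1)\tag{3.7}$$
with probability tending to one.

If $r=1$, take $O=\Omega$ and $x=0$. Then $V_x\to0$, and Lemma 3.1 gives $E_k^\varepsilon\to\mu_k-B^2$, as required.

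Now let $r\to0$. Take for $O$ a centered cube of side $R$. Choose a partition $\sum_x\phi_x^2=1$ on $\Omega$, with bounded overlap, $\phi_x\in C_c^\infty(x+rO)$ and $|\nabla\phi_x|\le C/(Rr)$. The identity
$$a(u)=\sum_xa(\phi_xu)-\sum_x\int A^\varepsilon\nabla\phi_x\cdot\nabla\phi_x\,u^2$$
bounds $r^2E_1^\varepsilon$ below by the smallest of the dilated local eigenvalues, minus $C/R^2$.

Along any sequence of realizations in the events above, select a minimizing center and a weak $L^2$ limit of $V_x$. Lemma 3.1, (3.7) and Cauchy–Schwarz give
$$\liminf r^2E_1^\varepsilon\ge-B^2-\sup_{\|u\|_{L^2}=1}\Big(\sigma\sqrt{2N}\,\mathsf s\|u\|_{L^4}^2-\int\bar A\nabla u\cdot\nabla u\Big)-\frac C{R^2}.$$
By scaling, the supremum equals $\gamma\,\mathsf s^{4/(4-N)}$.

For the converse, choose a cube $O$ and $u\in C_c^\infty(O)$ that nearly attains this supremum. Choose $cr^{-N}$ centers for which the cubes $x+2rO$ are disjoint and lie in $\Omega$. The events
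$$\int V_xu^2\ge(1-\tau)\beta'\sigma\sqrt{2N\log(1/r)}\,\|u\|_{L^4}^2$$
are independent. By (C4), each has probability $r^{N(1-\tau)^2+o(1)}$. With probability tending to one, at least $k$ of them occur. Recovery sequences for $u$ at these centers give $k$ trial functions with disjoint supports.

Letting $\tau\to0$ and $R\to\infty$, we conclude that $r^2E_k^\varepsilon\to-B^2-\gamma\,\mathsf s^{4/(4-N)}=-1$ in probability. ∎

### 3.3. Proof of Theorem 1.1

Let $\hat\lambda$ be one of the roots of (1.1), and put $t=\varepsilon^2|\hat\lambda|$. The quotient $h_\varepsilon(\hat\lambda)/|\hat\lambda|$ is at most $|m|+\mu_k/|\hat\lambda|$. It is at least $\nu^2t|\log\varepsilon|$ for $N=2$, and at least $\gamma t^3|\log\varepsilon|^2$ for $N=3$. Treating $|\hat\lambda|\le1/\varepsilon$ separately, we see that $m\to0$ implies $t|\log\varepsilon|^{2/N}\to0$. The same holds for the positive root when $m\ge0$, because then $h_\varepsilon(\hat\lambda)\le\mu_k$.

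For fixed $x>0$, Proposition 3.2 and (1.1) give
$$f_k(x\hat\lambda)=(1-x)\mu_k+xh_\varepsilon(\hat\lambda)-h_\varepsilon(x\hat\lambda)+o_{\mathbb P}\big(1+h_\varepsilon(x\hat\lambda)\big).$$
If $x>1$, then $xh_\varepsilon(\hat\lambda)\le h_\varepsilon(x\hat\lambda)/x$, so $f_k(x\hat\lambda)<0$ with probability tending to one. If $x<1$, both inequalities are reversed. The theorem follows from (2.1). ∎

**Corollary 3.3.** *Let $m>0$ be fixed, with $\mathbb P(\zeta_0<-m)>0$. Then $\varepsilon^2|\log\varepsilon|^{2/N}|\lambda^-_{\varepsilon,k}|$ and its reciprocal are bounded in probability as $\varepsilon\to0$.*

*Proof.* For every negative sequence $\lambda$ allowed in Proposition 3.2, we have $h_\varepsilon(\lambda)=o(|\lambda|)$. Hence $f_1(\lambda)>0$ with probability tending to one, which gives the lower bound.

Choose $c>0$ with $\mathbb P(\zeta_0+m\le-c)>0$, and put $L=\lfloor c'|\log\varepsilon|^{1/N}\rfloor$ with $c'$ small. With probability tending to one, $\Omega$ contains $k$ disjoint cubes of $L^N$ cells on which $\zeta_z+m\le-c$. A bump function $u$ on such a cube satisfies
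$$b_\varepsilon(u)\le-(c-C/L)\int u^2,\qquad a(u)\le C(L\varepsilon)^{-2}\int u^2 .$$
The min–max principle gives the upper bound. ∎

## 4. Random ground-state factorization

By a fixed dilation, assume $\overline\Omega\subset(-\frac12,\frac12)^N$. Until Section 4.5, $1/\varepsilon$ is an even integer. We identify this cube with $\mathbb T$ and use $a$, $\xi_\varepsilon$, $\bar\xi_\varepsilon$ and $\langle\cdot\rangle$ on the torus. The law of the medium is invariant under translations by $\varepsilon\mathbb Z^N$.

Throughout, $|\beta|\le B_0$, and $0<\delta\le\ell$ are fixed before $\varepsilon\to0$. Constants multiplying positive powers of $\varepsilon$ may depend on $\ell$ and $\delta$.

### 4.1. Ground states and exact factorization

Put
$$\Xi(\varphi)=\xi_\varepsilon(\varphi)-\langle(S_\ell\bar\xi_\varepsilon)\varphi\rangle .$$
Then $\Xi(1)=0$, because $S_\ell(\vartheta^{-1}\mathbf 1_{\mathbb T_\varepsilon})$ has mean one on each cell. We consider two ground states:

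- $\theta=e^W$, with eigenvalue $\mathsf E$, for the form $a(u)-\beta\Xi(u^2)$ on $H^1(\mathbb T_\varepsilon)$;
- $e^{W_0}$, with eigenvalue $\mathsf E_0$, for $-\operatorname{div}(\bar A\nabla)-\beta(S_\delta-S_\ell)\bar\xi_\varepsilon$ on $\mathbb T$.

They are normalized by $W(0)=W_0(0)=0$. Their positivity is part of the next lemma.

**Lemma 4.1.** *Suppose that $M\ge1$ and*
$$|\beta\Xi(\varphi)|\le M\|\nabla\varphi\|_{L^1(\mathbb T_\varepsilon)}\quad\text{for all }\varphi\in W^{1,1}(\mathbb T_\varepsilon).\tag{4.1}$$
*Then the ground state is simple and strictly positive. After decreasing $s_0$ if necessary,*
$$\int_{B_r}|\nabla W|^2\le Cr^{N-2}\big((Mr)^{2s_0}+(Mr)^2\big).\tag{4.2}$$
*Condition (4.1) always holds with $M=C\varepsilon^{-N/2}$. For small $\varepsilon$, it holds with*
$$M=\varepsilon^{1-N/2}|\log\varepsilon|^2\tag{4.3}$$
*for $\omega$ and every $\omega^z$, provided $\omega$ belongs to an event $\mathcal G_\varepsilon$ with $\mathbb P(\mathcal G_\varepsilon^c)=O(\varepsilon^j)$ for all $j$. The same assertions hold for $W_0$.*

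*Proof.* By Hahn–Banach, $\beta\Xi(\varphi)=\int F\cdot\nabla\varphi$ with $|F|\le M$. Hence $-CM^2\le\mathsf E\le0$. After balls of radius $1/M$ are rescaled to unit size, the equation for a nonnegative ground state has bounded lower-order coefficients. Harnack's inequality gives positivity, and therefore simplicity. The Hölder and Caccioppoli estimates give (4.2) for $r\le c/M$. A covering argument gives the other radii.

The $W^{1,1}$ trace and Poincaré inequalities show that, on each cell $Y_z=\varepsilon(z+Y)$,
$$\big|\xi_\varepsilon(\varphi\mathbf 1_{Y_z})-\langle\bar\xi_\varepsilon\varphi\mathbf 1_{Y_z}\rangle\big|\le C\varepsilon^{1-N/2}\|\nabla\varphi\|_{L^1(Y_z\cap\mathbb T_\varepsilon)}.\tag{4.4}$$
Together with $\Xi(1)=0$, this gives the deterministic value of $M$.

Let $-\Delta\Psi=\bar\xi_\varepsilon-\int\bar\xi_\varepsilon$ on $\mathbb T$. Test this equation with $P\varphi$, and use (4.4) and the bound $\|S_\ell\Delta\Psi\|_{L^\infty}\le C_\ell\|\nabla\Psi\|_{L^\infty}$. We obtain
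$$|\Xi(\varphi)|\le C_\ell\big(\varepsilon^{1-N/2}+\|\nabla\Psi\|_{L^\infty}\big)\|\nabla\varphi\|_{L^1}.$$
The same bound is immediate for $(S_\delta-S_\ell)\bar\xi_\varepsilon$.

Define $\mathcal G_\varepsilon=\{\|\nabla\Psi\|_{L^\infty}\le\varepsilon^{1-N/2}|\log\varepsilon|^{3/2}\}$. The coefficients of $\nabla\Psi(x)$, as a linear form in $(\zeta_z)$, are $O(\varepsilon^{1-N/2})$, and their squares sum to at most $C\varepsilon^{2-N}|\log\varepsilon|$. Also $[\nabla\Psi]_{1/2}\le C\varepsilon^{-N/2}$. The probability bound follows from (C1) on a net of polynomial cardinality. Resampling one cell changes $\nabla\Psi$ by $O(\varepsilon^{1-N/2})$, which proves the assertion for $\omega^z$. ∎

From now on $\alpha=s_0/8$, and $M$ is given by (4.3). By (4.2), simplicity and compactness, the ground states depend continuously in $C^{2\alpha}$ on the coefficients and on $\beta$. For every realization,
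$$[W]_{2\alpha}+[W_0]_{2\alpha}\le C\varepsilon^{-N/2}.\tag{4.5}$$

Testing the ground-state equation with $\theta v\psi$ gives, for bounded $v,\psi\in H^1(\mathbb T_\varepsilon)$,
$$a(\theta v,\theta\psi)-\beta\Xi(\theta^2v\psi)-\mathsf E\langle\theta^2v\psi\rangle=\int\theta^2A^\varepsilon\nabla v\cdot\nabla\psi.\tag{4.6}$$
For fixed $\varepsilon$, this identity shows that the $H^1$ norms of $v$ and $\theta v$ are equivalent. Multiplication by $\theta$ is therefore an automorphism of $V_\varepsilon(\Omega)$.

Let $\mathcal L_\varepsilon[W,V]$ be the operator whose form at $u=e^Wv$, $v\in V_\varepsilon(\Omega)$, is
$$\int e^{2W}A^\varepsilon\nabla v\cdot\nabla v-\langle Vu^2\rangle .$$
Define $\mathcal L_0[W,V]$ in the same way, with $\bar A$ on $\Omega$. For $V=\beta S_\ell\bar\xi_\varepsilon$, we obtain the exact identities
$$\mathcal H_\varepsilon(\beta)=\mathsf E+\mathcal L_\varepsilon[W,V],\qquad-\operatorname{div}(\bar A\nabla)-\beta S_\delta\bar\xi_\varepsilon=\mathsf E_0+\mathcal L_0[W_0,V].\tag{4.7}$$
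It remains to show that $W$ is close to $W_0$, and that $\mathsf E$ and $\mathsf E_0$ are nearly deterministic.

### 4.2. Linear response

Let $\mathcal B=\{W\in C(\mathbb T):W(0)=0,\ [W]_\alpha\le3\}$. For $W\in\mathcal B$, define $\mathcal T_\varepsilon[W]f=(U,e)$, where $e\in\mathbb R$ and $U$ is taken modulo constants, by
$$\int e^{2W}A^\varepsilon\nabla U\cdot\nabla\psi=\langle e^{2W}(f+e)\psi\rangle\qquad\forall\psi\in H^1(\mathbb T_\varepsilon).$$
Define $\mathcal T_0[W]$ likewise, with $\bar A$ on $\mathbb T$. Put $|(U,e)|=[U]_{2\alpha}+|e|$. By Lemma 2.3, these operators are uniformly bounded on $L^2$.

**Lemma 4.2.**

1. *There is a positive nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that, for $W,W'\in\mathcal B$, $\|H\|_{L^2}\le1$ and $f=H-S_\ell H$,*
$$|\mathcal T_0[W]f|\le\varpi(\ell),\qquad|(\mathcal T_0[W]-\mathcal T_0[W'])f|\le\varpi(\ell)\,[W-W']_\alpha .$$
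2. *For fixed $\ell$, let $o_\varepsilon$ be the supremum of $|(\mathcal T_\varepsilon[W]-\mathcal T_0[W])(H-S_\ell H)|$ over $W\in\mathcal B$ and cellwise constant $H$ with $\|H\|_{L^2}\le1$. Then $o_\varepsilon\le C$ and $o_\varepsilon\to0$ almost surely.*

*Proof.* Consider solutions $U_j$ as in Lemma 2.3 for $\bar A$, with $g=0$ and sources tending weakly to zero in $L^2$. Their gradients tend to zero in $L^2$ and are bounded in $\|\cdot\|_{s_0}$. By interpolation,
$$\|\nabla U_j\|_{2\alpha}\to0.\tag{4.8}$$

If $\ell_j\to0$ and $\|H_j\|_{L^2}\le1$, then $f_j=H_j-S_{\ell_j}H_j\rightharpoonup0$. Multiplication by a sequence that is precompact in $C(\mathbb T)$ preserves this property. Thus $e_j\to0$, and (4.8) proves the first bound.

For the second, put $w_j=e^{2W_j}$, $w_j'=e^{2W_j'}$ and $d_j=[W_j-W_j']_\alpha$. The functions $k_j=(w_j-w_j')/d_j$ are bounded in $C^\alpha$. The quotient $(U_j-U_j')/d_j$ solves the equation with weight $w_j$ and data
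$$g=-k_j\bar A\nabla U_j',\qquad f=k_j(f_j+e_j')+w_j\frac{e_j-e_j'}{d_j}.$$
Testing with $1$ shows that $(e_j-e_j')/d_j\to0$. Hence $f\rightharpoonup0$, while $\|g\|_{2\alpha}\to0$. Lemma 2.3 and (4.8) finish the proof of (1).

For (2), fix a typical realization and take sequences $W_j\to W$ uniformly and $f_j=H_j-S_\ell H_j\rightharpoonup f$. Since $H_j$ is cellwise constant and $S_\ell H_j$ is precompact, we also have $\vartheta^{-1}\mathbf 1_{\mathbb T_{\varepsilon_j}}f_j\rightharpoonup f$. Lemma 2.2(1), applied in the open cube, identifies the weak limit of the flux almost everywhere on $\mathbb T$.

Therefore $\mathcal T_{\varepsilon_j}[W_j]f_j$ and $\mathcal T_0[W_j]f_j$ have the same limit $\mathcal T_0[W]f$. The uniform $C^{s_0}$ bounds upgrade the convergence to $C^{2\alpha}$. ∎

### 4.3. Resampling one cell

The next lemma shows that the ground state responds only to the change in the mass of a cell. The simultaneous change in $A$ is negligible.

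**Lemma 4.3.** *Let $\varepsilon$ be small, $\omega\in\mathcal G_\varepsilon$ and $[W]_\alpha\le3$. Then*
$$\max_z[D_zW]_{2\alpha}\le C\varepsilon^\alpha.\tag{4.9}$$
*If $\sum t_z^2=1$ and $H=\sum t_zD_z\bar\xi_\varepsilon$, then $\|H\|_{L^2}\le C$ and*
$$\Big|\sum_zt_z(D_zW,D_z\mathsf E)-\beta\,\mathcal T_\varepsilon[W](H-S_\ell H)\Big|\le C\varepsilon^\alpha.\tag{4.10}$$
*For a given $z$, the bound in (4.9) also holds if $[W^z]_\alpha\le3$ is assumed in place of $[W]_\alpha\le3$. The same statements hold for $(W_0,\mathsf E_0)$, with $\mathcal T_0[W_0](S_\delta H-S_\ell H)$ in (4.10).*

*Proof.* Put $H_z=D_z\bar\xi_\varepsilon$. This function is supported in $Y_z$ and bounded by $C\varepsilon^{-N/2}$, which gives the bound on $H$. By (4.4),
$$D_z\Xi(\varphi)=\langle(H_z-S_\ell H_z)\varphi\rangle+\int F_z\cdot\nabla\varphi,\qquad|F_z|\le M\mathbf 1_{Y_z}.$$
Normalize the new ground state $\theta^z=\theta v_z$ by $\max v_z=1$. Its equation and (4.6) give
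$$\int\theta^2A^\varepsilon\nabla v_z\cdot\nabla\psi=\big\langle\theta^2v_z\big(\beta(H_z-S_\ell H_z)+D_z\mathsf E\big)\psi\big\rangle+\int g_z\cdot\nabla\psi+\int f_z\psi,\tag{4.11}$$
where
$$g_z=\beta\theta\theta^zF_z-\theta\,(D_zA^\varepsilon)\nabla\theta^z,\qquad f_z=\beta F_z\cdot\nabla(\theta\theta^z)-(D_zA^\varepsilon)\nabla\theta^z\cdot\nabla\theta .$$

**Step 1: the local errors.** Let $g=\sum t_zg_z$ and $f=\sum t_zf_z$, and set
$$\mathsf d=M+|\nabla W|,\qquad\mathsf d'=\sum_z|t_z|(M+|\nabla W^z|)\mathbf 1_{Y_z}.$$
Then $|g|\le C\mathsf d'$ and $|f|\le C\mathsf d\,\mathsf d'$. With $\varrho=\min(r,\varepsilon)$, estimate (4.2) gives
$$\int_{B_r}\mathsf d^2\le Cr^{N-2}(1+Mr)^2,\qquad\int_{B_r}\mathsf d'^2\le C\varrho^{N-2}(M\varrho)^{2s_0}.$$
Since $Mr\varrho^{(N-2)/2}\le r|\log\varepsilon|^2\le r^{(N-2)/2}|\log\varepsilon|^2$, Cauchy–Schwarz yields
$$\int_{B_r}|f|\le C|\log\varepsilon|^2r^{N-2}(M\varrho)^{s_0}.$$
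Recall that $s_0=8\alpha$ and $M\varepsilon\le\varepsilon^{1/2}|\log\varepsilon|^2$. Therefore
$$\|g\|_{2\alpha}+|f|_{2\alpha}\le C|\log\varepsilon|^2\varepsilon^{-2\alpha}(M\varepsilon)^{s_0}\le C\varepsilon^\alpha.\tag{4.12}$$

**Step 2: a single cell.** We have $|H_z-S_\ell H_z|_{2\alpha}\le C\varepsilon^{1/2-2\alpha}\le C\varepsilon^\alpha$. Suppose that $\min v_z\ge1/2$. Testing (4.11) with $1$ gives $|D_z\mathsf E|\le C\varepsilon^\alpha$. Lemma 2.3 then gives $[v_z]_{2\alpha}\le C\varepsilon^\alpha$, so $\min v_z\ge3/4$.

This implication holds all along the line segment joining the two sets of coefficients, because (H2) and (4.1) are convex conditions. At the start of the segment, $v_z=1$. By continuity, the conclusion holds at its end:
$$\|v_z-1\|_{L^\infty}+[v_z]_{2\alpha}\le C\varepsilon^\alpha.\tag{4.13}$$
As $D_zW=\log v_z$ modulo constants, (4.9) follows. The argument is symmetric in $\omega$ and $\omega^z$.

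**Step 3: summation.** Multiply (4.11) by $t_z$ and sum. Replacing $v_z$ by $1$ in the first term on the right creates a source of $L^2$ norm at most $C\varepsilon^\alpha(1+|D\mathsf E|)$, by (4.13). Testing with $1$ gives
$$\Big|\sum t_zD_z\mathsf E\Big|\le C+C\varepsilon^\alpha(1+|D\mathsf E|).$$
Taking the supremum over $t$ shows that $|D\mathsf E|\le C$. Lemma 2.3 and (4.12) now prove (4.10) with $v_z$ in place of $D_zW$.

In particular, $\sum_z|v_z(x)-v_z(y)|^2\le C|x-y|^{4\alpha}$. By (4.13),
$$\log v_z(x)-\log v_z(y)=(1+O(\varepsilon^\alpha))(v_z(x)-v_z(y)).$$
This gives (4.10). The proof for $W_0$ is the same, with $g_z=f_z=0$. ∎

### 4.4. Closing the estimate

**Proposition 4.4.** *There is a constant $C$ with the following property. Let $\ell$ be small, let $0<\eta<1$, and let $\delta\le\ell$ satisfy $\varpi(\delta)\le\eta\varpi(\ell)$. Let $\mathsf c$ and $\mathsf c_0$ be medians of $\mathsf E$ and $\mathsf E_0$. For all sufficiently small $\varepsilon$ and each $|\beta|\le B_0$, with probability at least $1-C\varpi(\ell)$,*
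$$[W_0]_\alpha\le1,\qquad[W-W_0]_\alpha\le\eta,\qquad|\mathsf E-\mathsf c|+|\mathsf E_0-\mathsf c_0|\le\varpi(\ell)^{1/2}.$$

*Proof.* Write $\varpi=\varpi(\ell)$ and fix $p>2N/\alpha$. By Campanato's criterion, there is $C_1$, independent of $\varepsilon$, such that $[F]_\alpha$ is at most the $L^p(dx\,dy)$ norm of
$$C_1\frac{F(x)-F(y)}{|x-y|^{2\alpha}}.$$
Let $Z$ be this function for $F=W_0$ on $\mathbb T\times\mathbb T$, and for $F=(W-W_0)/\eta$ on $\mathbb T_\varepsilon\times\mathbb T_\varepsilon$. We regard $Z$ as one function on the disjoint union of these sets, and put
$$\Phi=\int|Z|^p .$$
The first two assertions hold when $\Phi\le1$.

**Step 1: sensitivity.** Suppose that $\omega\in\mathcal G_\varepsilon$ and $\Phi\le3$. Extend $W-W_0$ to $\mathbb T$ without increasing its Hölder seminorm. Then $W,W_0\in\mathcal B$ and $[W-W_0]_\alpha\le2\eta$. For $f=H-S_\ell H$, the difference of the two responses in Lemma 4.3 is
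$$(\mathcal T_\varepsilon[W]-\mathcal T_0[W])f+(\mathcal T_0[W]-\mathcal T_0[W_0])f+\mathcal T_0[W_0](H-S_\delta H).$$
By Lemma 4.2, its size is at most $C(o_\varepsilon+\eta\varpi)$. Taking the supremum over $t$, we obtain
$$\sup_{x,y}|DZ|+|D\mathsf E|+|D\mathsf E_0|\le\kappa:=C\varpi+C\eta^{-1}(o_\varepsilon+\varepsilon^\alpha).\tag{4.14}$$
For small $\varepsilon$, we have $\mathbb E\kappa^p\le C\varpi^p$, with $C$ independent of $\ell$, $\eta$ and $\delta$.

By (4.9), $|D_zZ|\le1$ for small $\varepsilon$. Hence $|D_z\Phi|\le p\int(|Z|+1)^{p-1}|D_zZ|$, and Minkowski's inequality gives
$$|D\Phi|\le C\kappa.\tag{4.15}$$

If $\omega\in\mathcal G_\varepsilon$ and $\Phi>3$, then $\Phi^z>2$ for every $z$, by the reversed form of (4.9). Finally, $\mathcal G_\varepsilon^c$ contributes $o(1)$ to every expectation below, by (4.5) and Lemma 4.1.

**Step 2: a truncated moment.** Let $\Theta=\min\{1,(2-\Phi)_+\}$. From $D_z(\Theta Z)=\Theta^zD_zZ+ZD_z\Theta$ we obtain, on $\mathcal G_\varepsilon$,
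$$|D(\Theta Z)|\le C\kappa(1+|Z|)\mathbf 1_{\{\Phi\le3\}}.$$
Apply (C5) at each point and integrate. This gives
$$\mathbb E\int|\Theta Z-\mathbb E(\Theta Z)|^p\le C\varpi^p+o(1).$$

We claim that $\mathbb E(\Theta Z)\to0$ uniformly. Put $u(x)=\mathbb E[\Theta W(x)]$. The functional $\Phi$ is invariant under lattice translations of the medium, so $u(x+\varepsilon z)-u(x)$ is independent of $x$. Summing around the torus shows that it is zero. Thus $u$ is $\varepsilon$-periodic, and its Hölder seminorm is determined by pairs of points at distance at most $C\varepsilon$. By (4.2),
$$[u]_{2\alpha}\le C\varepsilon^{-2\alpha}(M\varepsilon)^{s_0}+o(1)\longrightarrow0.$$
The same applies to $W_0$, which proves the claim. Therefore, for small $\varepsilon$,
$$\mathbb E[\Theta^p\Phi]\le C\varpi^p.\tag{4.16}$$

**Step 3: continuity in $\beta$.** Put $\Phi_1=\min(\Phi,1)$. By (4.15), (4.16) and (C5), uniformly in $|\beta|\le B_0$,
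$$\operatorname{Var}\Phi_1\le C\varpi^2,\qquad\mathbb P\big(\tfrac14\le\Phi_1\le\tfrac34\big)\le C\varpi^p.$$
For small $\ell$, Chebyshev's inequality shows that these bounds exclude $\mathbb E\Phi_1=\frac12$. But $\mathbb E\Phi_1$ is continuous in $\beta$ and vanishes at $\beta=0$. Hence $\mathbb E\Phi_1<\frac12$ for all $|\beta|\le B_0$, and
$$\mathbb P(\Phi\ge1)\le4\operatorname{Var}\Phi_1\le C\varpi^2.$$

**Step 4: the energies.** The variable $F=\Theta\min\{1,(\mathsf E-\mathsf c)_\pm\}$ vanishes with probability at least $\frac12$. Therefore $\mathbb EF^2\le2\operatorname{Var}F\le C\varpi^2$, by (4.14), (4.15) and (C5). The same holds for $\mathsf E_0$. Markov's inequality and Step 3 complete the proof. ∎

### 4.5. Proof of Theorem 1.3

Equip $\mathbb R^{\mathbb N}\times\mathcal K$ with the sum of the metric $\sum_k2^{-k}\min(1,|E_k-E_k'|)$ and the operator distance. This space is complete and separable. Adding a constant to an operator acts on it isometrically.

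We first note that, for a typical realization,
$$\mathcal S(\mathcal L_\varepsilon[W_\varepsilon,V_\varepsilon])\to\mathcal S(\mathcal L_0[W,V])\quad\text{whenever }(W_\varepsilon,V_\varepsilon)\to(W,V)\text{ in }C(\overline\Omega)^2.\tag{4.17}$$
The eigenvalues converge by Lemma 2.2. If $f_\varepsilon\rightharpoonup f$ in $L^2(\Omega)$, then $\vartheta^{-1}\mathbf 1_{\Omega_\varepsilon}\Pi^*f_\varepsilon\rightharpoonup f$. By the same lemma, the cell averages of the corresponding solutions converge strongly. Since the limit resolvent is compact, this is convergence in operator norm. Likewise, $\mathcal S(\mathcal L_0[W,V])$ is continuous in $(W,V)$. Thus (4.17) is uniform on compact sets of pairs $(W,V)$.

Fix $\tau>0$, and choose $\ell$ with $C\varpi(\ell)+\varpi(\ell)^{1/2}\le\tau$. The potentials $V=\beta_\varepsilon S_\ell\bar\xi_\varepsilon$ belong to a fixed compact subset of $C(\mathbb T)$ with probability at least $1-\tau$. By uniform continuity, choose $\eta$ so that, for these $V$, a change of size $\eta$ in $W\in\mathcal B$ moves $\mathcal S(\mathcal L_0[W,V])$ by at most $\tau$.

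Now combine Proposition 4.4, (4.7) and (4.17). For every small $\delta$, and then all small $\varepsilon$,
$$\operatorname{dist}\Big(\mathcal S(\mathcal H_\varepsilon(\beta_\varepsilon)-\mathsf c),\ \mathcal S\big(-\operatorname{div}(\bar A\nabla)-\beta_\varepsilon S_\delta\bar\xi_\varepsilon-\mathsf c_0\big)\Big)\le3\tau\tag{4.18}$$
with probability at least $1-3\tau$.

For general $\varepsilon$, choose $\tilde\varepsilon$ with $1/\tilde\varepsilon$ even and $\varsigma=\varepsilon/\tilde\varepsilon\to1$. Construct the ground states with parameters $\tilde\varepsilon$ and $\beta_\varepsilon\varsigma^{2-N/2}$. The first identity in (4.7) becomes
$$\mathcal H_\varepsilon(\beta_\varepsilon)=\varsigma^{-2}\mathsf E+\mathcal L_\varepsilon\big[W(\cdot/\varsigma),\varsigma^{-2}V(\cdot/\varsigma)\big].$$
The same argument gives (4.18), with $\varsigma^{-2}\mathsf c$ in the first operator and the new parameters in the second.

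For fixed $\delta$, the central limit theorem gives $S_\delta\bar\xi_\varepsilon\to\sigma S_\delta\xi$ in law in $C(\overline\Omega)$. Let $\pi_\varepsilon$ be the law of $\mathcal S(\mathcal H_\varepsilon(\beta_\varepsilon))$, and let $\pi^\delta$ be the corresponding law for (1.2). Let $\bar d$ be the infimum of the Prokhorov distance over deterministic shifts of the spectrum. We have proved that
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\bar d(\pi_\varepsilon,\pi^\delta)=0.$$

Both families are therefore Cauchy for $\bar d$. This pseudometric is complete: along a subsequence with summable increments, successive shifts produce a Cauchy sequence for the Prokhorov distance. After suitable shifts, the two families thus converge to a common law. By the definition (1.2), it can be taken to be the law of $\mathcal S(\mathcal H(b))$. ∎

### 4.6. Proof of Theorem 1.2

Put
$$g_k(x)=\frac{\nu_\varepsilon^2}{m^2}\,f_k\Big(-\frac{xm}{\nu_\varepsilon^2}\Big),\qquad x_k=-\frac{\nu_\varepsilon^2}{m}\lambda^-_{\varepsilon,k}.$$
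For $\lambda=O(\varepsilon^{-N/2})$, we have $h_\varepsilon(\lambda)=(1+o(1))\nu_\varepsilon^2\lambda^2$. Proposition 3.2 therefore gives $g_k(x)\to x-x^2$ in probability for each $x>0$. By (2.1), $x_k\to1$ in probability, and $g_k(x_k)=0$.

By Ky Fan's principle, the sums $g_1+\cdots+g_k$ are infima of affine functions, and hence concave. Their slopes between points tending to $1$ converge to the derivative of their limit at $1$, which is $-k$. By subtraction, the corresponding slopes of each $g_k$ converge to $-1$.

Let $\bar x\to1$ be a median of $x_1$, and put $\bar\lambda=-\bar xm/\nu_\varepsilon^2$. The statement on slopes becomes
$$f_k(\bar\lambda)=(1+o_{\mathbb P}(1))\,m\,(\bar\lambda-\lambda^-_{\varepsilon,k}).\tag{4.19}$$

Now $\varepsilon^{N/2}\bar\lambda\to-b$, and white noise is symmetric. Theorem 1.3 gives deterministic numbers $d_\varepsilon$ such that $(f_k(\bar\lambda)+d_\varepsilon)_k\to(\Lambda_k(b))_k$ in law. By (2.1), zero is a median of $f_1(\bar\lambda)$. Hence $d_\varepsilon$ is bounded, and each $f_k(\bar\lambda)$ is bounded in probability. The theorem follows from (4.19) with $\lambda^\star_\varepsilon=\bar\lambda+d_\varepsilon/m$. ∎

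## 5. Concluding remarks

In a random medium, the spectral regime depends on the size of the effective mass as well as on its sign. Three questions are not settled here.

The first is the constant in Corollary 3.3. At fixed $m$, the optimal wells contain only about $|\log\varepsilon|$ cells. Large deviations of $A$ then have the same cost as those of the mass, so we do not expect a formula involving $\bar A$ and $\sigma$ alone.

The second is the law of the fluctuations beyond the window of Theorem 1.2. Theorem 1.1 gives the leading term there, and the structure of rare wells suggests Poisson statistics.

The third is the extension to random hole shapes and to $N\ge4$. Section 4 uses a fixed function space under resampling. It also uses the Hölder continuity of solutions with $L^2$ sources, which fails from dimension four on.
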